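# Entropy sharing and criticality in deep random energy networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the random energy ensemble of deep belief networks proposed by Xie and Marsili, keeping the correlations between layers. The entropy of the clamped states of every layer follows from one concave maximisation. This gives a necessary and sufficient condition for dependence on the data to reach a given depth, and the condition does not involve criticality. We then prove that a network which transmits this dependence also reproduces its clamped distribution if and only if its couplings are critical. For tails lighter than exponential, this requires a single sum rule rather than one equation per layer, and the critical point differs from the predicted one. For exponential tails each layer must be tuned separately, and the spectrum is broad. For exponential tails, and for normalised layers with arbitrary disorder, we obtain formulas valid at any size and depth, with an error logarithmic in the depth.

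## 1 Introduction

Random ensembles isolate the properties of a complex system that follow from the statistics of its energy levels alone. The standard example is the Random Energy Model (REM) [1], which is exactly solvable and freezes at a finite temperature. Xie and Marsili [2] brought this point of view to deep belief networks. They asked when the most likely hidden state for an input, the *clamped state*, still depends on that input deep in the network.

Their answer is that every layer must be near its freezing point, and that good learning machines therefore have broad spectra. The argument replaces all layers below a given one by a single REM, the environment. An extreme value approximation [3, 4] gives a clamped distribution $q\propto p^\beta$, where $p$ is the distribution of the layer. The requirement $q=p$ then selects the critical environment (see [5] for a review). This argument is heuristic, since the energies of the environment share the lower layers and are correlated. It also treats two different properties as one: dependence on the input, and agreement of $q$ with $p$.

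We characterise both properties in the full network.

- Theorem 1 gives the clamped entropy of every layer. Dependence propagates on an open set of couplings, at arbitrarily high and low temperatures.
- Theorem 2 shows that propagation and agreement hold together exactly at criticality. For stretched exponential energies, criticality is one equation for the whole network.
- Corollary 2 corrects the critical point of [2] within the approximate model used there.
- Theorem 3 shows that layer by layer tuning and broad spectra do hold for exponential tails.
- Theorem 4 gives the mutual information and the criticality condition for normalised layers, at any depth and for any disorder.

Related work links criticality to signal propagation in deterministic networks [6], applies the REM to attention layers [7], and bounds the free energy of deep Boltzmann machines [8]. Our Hamiltonian is a nonhierarchical generalised REM in the sense of Bolthausen and Kistler [9], who computed the free energy for Gaussian energies. Lemma 1 adapts their argument. The convex hull in Corollary 1 is familiar from the generalised REM [10, 11]. What we add concerns the map from inputs to ground states, which the free energy does not describe. Theorem 3 builds on the solvability of Gumbel disorder found by Brunet and Derrida [12] and on its genealogical form due to Cortines [13]. Theorem 4 uses the size-biasing method of [14]. Its one-layer case is close to channel resolvability [15], and its depth dependence parallels the cutoff at the entropic time [16].

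Section 2 defines the ensemble and Section 3 develops the theory. The longer technical proofs are in the appendices.

## 2 The framework

Let $\mathcal S_0$ be a dataset of $N_0$ distinct points. Let $\mathcal S_1,\dots,\mathcal S_L$ be the state spaces of the hidden layers, with sizes $N_k$. Unless stated otherwise, $L\ge1$ is fixed and $n\to\infty$ with
$$\log N_k=na_k+o(n),\qquad a_k>0 .$$
A layer of $n_k$ binary units has $na_k=n_k\log2$. We add a layer $L+1$ with a single state, so $a_{L+1}=0$. We write $A_k=a_1+\dots+a_k$ and $A=A_L$.

A *path* $\mathbf s=(s_0,\dots,s_L)$ has probability
$$p(\mathbf s)=\frac1Z\exp\sum_{j=1}^{L+1}X_j(s_{j-1},s_j),\tag{1}$$
with marginals $p_\ell$. The last term is minus the energy of the top layer. This is the Hamiltonian of [2] with its terms drawn at random. Layers that are normalised one by one are treated in Section 3.5.

The couplings are
$$X_j(t,s)=n\,g_j\big(\xi_j(t,s)/n\big)+r_j(t,s).\tag{2}$$
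Here the $\xi_j(t,s)$ are independent standard exponential variables, and $g_j$ is continuous and increasing. The remainders may have any dependence, provided $\max|r_j|=o(n)$. Limits of random quantities are in probability, and "whp" means with probability tending to one.

The stretched exponential law $P\{X_j>\Delta_jz\}=e^{-z^{\gamma_j}}$ of [2] corresponds to
$$g_j(c)=\delta_jc^{1/\gamma_j},\qquad \Delta_j=\delta_jn^{1-1/\gamma_j}.$$
We call the network *regular* if every $g_j$ is strictly concave and $C^1$ on $(0,\infty)$, with $g_j'(\infty)<1$, and if $g_{L+1}'(0)>1$. This includes every choice of exponents $\gamma_j>1$.

### 2.1 Clamped states and consistency

The most likely path for an input $x$ is found recursively. Put $V_{L+1}=0$ and
$$V_{j-1}(t)=\max_s\,[X_j(t,s)+V_j(s)],$$
and let $\phi_j(t)$ be the maximiser, with ties broken by a fixed order. The clamped state of layer $\ell$ is $s_\ell^*(x)=\phi_\ell\circ\dots\circ\phi_1(x)$.

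Let $Q$ be the law of the clamped path when $x$ is uniform on the dataset. Let $q_\ell$ be its marginals and $\hat H_\ell$ the entropy of $q_\ell$. Then $\hat H_\ell$ is the mutual information between $x$ and $s^*_\ell$. We say that *dependence reaches layer $\ell$* if $\liminf\mathbb E\hat H_\ell/n>0$.

We call the network *consistent* if $\mathrm{KL}(Q\|p)=o(n)$. This is the requirement $q\approx p$ of [2], at exponential order. Writing $\langle\cdot\rangle$ for the average over inputs,
$$\mathrm{KL}(Q\|p)=\mathrm{KL}(q_0\|p_0)+\big\langle-\log p(s_1^*,\dots,s_L^*\mid x)\big\rangle.\tag{3}$$
So a consistent network fits the data, and its clamped states are representative of the posterior.

## 3 An exact random energy theory

### 3.1 A single coupling

A REM with $e^{nc}$ levels of the form (2) has about $e^{n(c-b)}$ levels near $ng_j(b)$, for $0\le b\le c$ [1]. Its largest level is $ng_j(c)$, and its log partition function is $nf_j(c)$, where
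$$f_j(c)=c+\max_{0\le b\le c}\,[g_j(b)-b].$$
In the regular case, let $w_j$ be the maximiser of $g_j(b)-b$ on $[0,\infty)$. Then $f_j$ is concave, $f_j'=\max(1,g_j')$, and $f_j(c)\ge g_j(c)$ with equality exactly when $c\le w_j$.

The Gibbs distribution has entropy $n(c-w_j)_+$ to leading order, so the REM is critical at $c=w_j$. For stretched exponentials,
$$nw_j=(\Delta_j/\gamma_j)^{\gamma_j/(\gamma_j-1)},$$
and $c=w_j$ is the critical point $\Delta^*=\gamma(nc)^{1-1/\gamma}$ of [2]. The question for a deep network is which entropy $c$ each coupling has at its disposal.

### 3.2 How couplings share the entropy of the layers

The *profile* of a path is the vector with entries $\xi_j(s_{j-1},s_j)/n$. Let $Y_{ik}(b)$ count the segments $(s_i,\dots,s_k)$ with $\xi_j\ge nb_j$ for all $i<j\le k$.

We consider all paths, writing $\alpha=a_0$, or the paths from one fixed input, writing $\alpha=0$. Let $\mathcal P_\alpha$ be the set of $b\in[0,\infty)^{L+1}$ such that
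$$\sum_{j=i+1}^kb_j\le\sum_{m=i}^ka_m\qquad(0\le i<k\le L+1),$$
where $a_0$ is replaced by $\alpha$. Define
$$\psi(b)=A+\sum_j[g_j(b_j)-b_j],\qquad\Phi_\alpha=\max_{\mathcal P_\alpha}\psi,\qquad\Gamma=\max_{\mathcal P_0}\sum_jg_j(b_j).$$

**Lemma 1.** *The following hold whp, with $a_0$ replaced by $\alpha$.*

(a) *Uniformly in $b$, $Y_{ik}(b)\le\exp n[\sum_{m=i}^ka_m-\sum_{j=i+1}^kb_j+o(1)]$. Every profile is within $o(1)$ of $\mathcal P_\alpha$.*

(b) *The total Boltzmann weight of the paths is $\exp n[\alpha+\Phi_\alpha+o(1)]$. Paths with profile in a given closed set $F$ weigh at most $\exp n[\alpha+\max_{F\cap\mathcal P_\alpha}\psi+o(1)]$.*

(c) *For a fixed input, $V_0(x)=n\Gamma+o(n)$.*

The proof is in Appendix A. The statements for a fixed input hold uniformly in $x$, so whp they hold for all but a vanishing fraction of inputs. Also whp all $|X_j|\le Cn$, so the exceptional inputs change averages by $o(n)$. The two terms of (3), divided by $n$, therefore converge to
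$$\Phi_{a_0}-\Phi_0\qquad\text{and}\qquad\Phi_0-\Gamma.\tag{4}$$

The polytopes have a simple parametrisation. Layer $k$ gives a part $D_k\in[0,a_k]$ of its entropy to the coupling below it, and the rest to the coupling above. With $D_{L+1}=0$, coupling $j$ receives
$$c_j(D)=a_{j-1}-D_{j-1}+D_j.$$

**Lemma 2.** *A vector $b\ge0$ lies in $\mathcal P_{a_0}$ if and only if $b\le c(D)$ for some $D\in\prod_{k=0}^L[0,a_k]$. It lies in $\mathcal P_0$ if and only if this holds with $D_0=a_0$.*

*Proof.* We have $\sum_{j=i+1}^kc_j(D)\le\sum_{m=i}^ka_m-D_i$, which gives sufficiency. Conversely, set
$$D_i=\min_{i\le k\le L+1}\Big(\sum_{m=i}^ka_m-\sum_{j=i+1}^kb_j\Big).$$
Then $0\le D_i\le a_i$ and $D_{j-1}\le a_{j-1}-b_j+D_j$, that is, $b_j\le c_j(D)$. If $b\in\mathcal P_0$, then $D_0=a_0$. ∎

For a regular network, we let $D$ denote from now on the unique solution of
$$\Gamma=\max\Big\{\sum_{j=1}^{L+1}g_j(c_j(D)):\ D_0=a_0,\ 0\le D_k\le a_k\Big\}.\tag{5}$$
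We put $c_j=c_j(D)$ and define the local inverse temperatures $\beta_j=1/g_j'(c_j)$. The derivative of the objective in $D_k$ is $1/\beta_k-1/\beta_{k+1}$. By concavity, $D$ is characterised by
$$D_k>0\ \Rightarrow\ \beta_k\le\beta_{k+1},\qquad D_k<a_k\ \Rightarrow\ \beta_k\ge\beta_{k+1}\qquad(1\le k\le L).\tag{6}$$

**Theorem 1.** *In a regular network, for every $\ell\le L$,*
$$\frac{\hat H_\ell}{n}\to\sigma_\ell:=\min_{0\le k\le\ell}D_k.$$
*Moreover, $-\frac1n\log q_\ell(s^*_\ell(x))\to\sigma_\ell$ for a random input. Dependence reaches layer $\ell$ if and only if $D_1,\dots,D_\ell>0$.*

*Proof.* Fix $\epsilon>0$. Call an input *good* if the profile of its clamped path is within $\epsilon$ of $c$ in each coordinate. The vector $c$ is the only maximiser of $\sum g_j$ on $\mathcal P_0$. By Lemma 1(a) and (c), whp all but a fraction $o(1)$ of the inputs are good. Put $b_j=(c_j-\epsilon)_+$.

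*Upper bound.* For a good input and $k\ge1$, the state $s_k^*$ begins a segment counted by $Y_{k,L+1}(b)$. Since $\sum_{m\ge k}a_m-\sum_{j>k}c_j=D_k$, Lemma 1(a) allows at most $e^{n(D_k+O(\epsilon))}$ such states. The same bound is trivial for $k=0$.

For each $k\le\ell$, the state $s_\ell^*$ is a function of $s_k^*$. Hence the good inputs are mapped to at most $e^{n(\sigma_\ell+O(\epsilon))}$ states of layer $\ell$. It follows that $q_\ell(s_\ell^*)\ge e^{-n(\sigma_\ell+O(\epsilon))}$ for all but a fraction $o(1)$ of the inputs.

*Lower bound.* Fix $s\in\mathcal S_\ell$. Put $R_\ell=\{s\}$ and
$$R_{j-1}=\{t\in\mathcal S_{j-1}:\ \xi_j(t,s')\ge nb_j\text{ for some }s'\in R_j\}.$$
Every good input clamped to $s$ lies in $R_0$.

The set $R_j$ is independent of $\xi_j$. Given $R_j$, the size $|R_{j-1}|$ is at most a binomial variable $B$ with mean $\nu=|R_j|N_{j-1}e^{-nb_j}$. The bound $P\{B\ge y\}\le(e\nu/y)^y$ gives, for large $n$,
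$$P\{B\ge e^{n\epsilon}\max(1,\nu)\}\le\exp(-e^{n\epsilon}).$$
This survives a union bound over $s$ and $j$. Write $y_j=\frac1n\log\max(1,|R_j|)$ and use $a_{j-1}-c_j=D_{j-1}-D_j$. Then whp, for all $s$,
$$y_{j-1}\le(y_j+D_{j-1}-D_j)_++O(\epsilon),\qquad y_\ell=0.$$
By downward induction, $y_j\le D_j-\min_{j\le k\le\ell}D_k+O(\epsilon)$. In particular $y_0\le a_0-\sigma_\ell+O(\epsilon)$.

So good inputs contribute at most $e^{-n(\sigma_\ell-O(\epsilon))}$ to any $q_\ell(s)$. The states that receive more than half of their mass from other inputs have total mass $o(1)$. Hence $q_\ell(s_\ell^*)\le2e^{-n(\sigma_\ell-O(\epsilon))}$ for all but a fraction $o(1)$ of the inputs.

Letting $\epsilon\to0$ proves the second claim. The first follows because $0\le-\log q_\ell(s^*_\ell)\le\log N_0$. ∎

With a common exponent the criterion is explicit. Write $W_k=w_1+\dots+w_k$.

**Corollary 1.** *For stretched exponentials with a common $\gamma>1$, dependence reaches layer $L$ if and only if*
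$$\frac{W_k-W_i}{W_m-W_i}>\frac{A_{k-1}-A_i}{A_m-A_i}\qquad\text{for all }0\le i<k<m\le L+1.\tag{7}$$

*Proof.* Put $C_k=c_1+\dots+c_k=A_{k-1}+D_k$. The polygon through the points $(W_k,C_k)$ has slopes $c_j/w_j=\beta_j^{\gamma/(\gamma-1)}$.

Suppose $D_1,\dots,D_L>0$. By (6), the polygon is convex and bends only where $C_k=A_k$. It is therefore the greatest convex minorant of the points $(W_k,A_k)$, $0\le k\le L+1$. Conversely, suppose this minorant exceeds $A_{k-1}$ at each $W_k$, $1\le k\le L$. Then it defines a positive $D$ that satisfies (6).

The value of the minorant at $W_k$ is the smallest of $A_k$ and the heights of the chords from $i<k$ to $m>k$. Condition (7) says that all these chords exceed $A_{k-1}$. ∎

Condition (7) is open, and it is unchanged when all the $\Delta_j$ are multiplied by the same factor. For example, if all $a_k=a$ and all couplings have the same law, then $c_j=aL/(L+1)$ and
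$$\hat H_\ell=na\Big(1-\frac{\ell}{L+1}\Big)+o(n)$$
at every coupling strength. Propagation alone therefore does not require criticality.

### 3.3 When criticality is forced

**Theorem 2.** *In a regular network, $\mathrm{KL}(Q\|p)/n\to\Phi_{a_0}-\Gamma$. The first term of (3) is $o(n)$ if and only if $\beta_1\ge1$. The second is $o(n)$ if and only if $c_j\le w_j$ for all $j$. Furthermore, the following are equivalent.*

(a) *Dependence reaches layer $L$, and the network is consistent.*

(b) *Dependence reaches layer $L$, and $\mathrm{KL}(q_\ell\|p_\ell)=o(n)$ for $\ell=0$ and $\ell=L$.*

(c) *Dependence reaches layer $L$, and every coupling is critical: $\beta_1=\dots=\beta_{L+1}=1$.*

(d) *The parameters satisfy*
$$\sum_{j=1}^{L+1}w_j=\sum_{k=1}^La_k,\qquad A_{k-1}<W_k\le A_k\quad(1\le k\le L).\tag{8}$$

*In this case $D_k=W_k-A_{k-1}$ for $1\le k\le L$.*

*Proof.* The limit follows from (4). Since $\sum_jc_j(D')=A+a_0-D_0'$, Lemma 2 gives
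$$\Phi_{a_0}=\max_{D'}\Big[\sum_jf_j(c_j(D'))-(a_0-D'_0)\Big].$$
The value $\Phi_0$ is the same maximum restricted to $D_0'=a_0$.

We have $f_j'=\max(1,g_j')$, and the map $y\mapsto\max(1,y)$ preserves order. So (6) implies that $D$ also satisfies the optimality conditions in $D'_1,\dots,D'_L$ for this concave problem. Hence $\Phi_0=\sum_jf_j(c_j)$, which equals $\Gamma=\sum_j g_j(c_j)$ exactly when all $c_j\le w_j$.

Next, $\Phi_{a_0}=\Phi_0$ exactly when $D$ is also optimal in $D_0'$. That condition is $1-f_1'(c_1)\ge0$, that is, $\beta_1\ge1$. This proves the claims about the two terms.

These claims give (c)⇒(a). Marginalisation does not increase relative entropy, so (a)⇒(b).

Assume (b). Then $\beta_1\ge1$. By Theorem 1 all $D_k>0$, so (6) gives
$$1\le\beta_1\le\dots\le\beta_{L+1}.$$
Suppose $\beta_{L+1}>1$. Then $c_{L+1}>w_{L+1}$. Choose $y$ strictly between these two values, and let
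$$B=\{s\in\mathcal S_L:\xi_{L+1}(s)\ge ny\}.$$
Clamped profiles converge to $c$, so $q_L(B)\to1$.

On the other hand, take $b\in\mathcal P_{a_0}$ with $b_{L+1}\ge y$. Lowering $b_{L+1}$ to $w_{L+1}$ keeps $b$ in the polytope and raises $\psi$ by at least a constant $\kappa>0$. Lemma 1(b) then gives $p_L(B)\le e^{-n(\kappa-o(1))}$. Thus
$$\mathrm{KL}(q_L\|p_L)\ge-q_L(B)\log p_L(B)-\log2\ge n(\kappa-o(1)),$$
which contradicts (b). This proves (c).

Finally, (c) gives $c_j=w_j$, which is (8) with $D_k=W_k-A_{k-1}$. Conversely, under (8) this choice of $D$ is feasible and positive. It has $c_j(D)=w_j>0$ for all $j$. Hence all $\beta_j=1$ and (6) holds, which gives (c). ∎

So every coupling is critical, but with respect to the entropy $c_j$ that it receives. These entropies adjust themselves, and only one equation needs tuning. For stretched exponentials and binary layers it reads, to leading order,
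$$\sum_{j=1}^{L+1}\Big(\frac{\Delta_j}{\gamma_j}\Big)^{\gamma_j/(\gamma_j-1)}=\sum_{k=1}^Ln_k\log2.$$
The remaining freedom fixes the compression profile. Any sequence $a_0\ge D_1\ge\dots\ge D_L>0$, with $D_k\le a_k$ and $D_L<a_L$, is realised by choosing $w_j=c_j(D)$. By contrast, tuning each coupling to the critical point of the layer below it, $w_j=a_{j-1}$, misses the sum rule by $a_0$.

The cost of detuning is explicit. Take a critical network with a common $\gamma$ and multiply all $\Delta_j$ by $\lambda$. Then $\Gamma=\lambda\gamma A$. For $\lambda$ near $1$ the new vector $w$ stays in $\mathcal P_{a_0}$, because all $D_k>0$. Therefore
$$\frac1n\mathrm{KL}(Q\|p)\to A\big[1+(\gamma-1)\lambda^{\gamma/(\gamma-1)}-\gamma\lambda\big],$$
which is $A(1-\lambda)^2$ for $\gamma=2$.

Theorem 1 also applies to the approximate model of [2]. Let $\pi\propto e^{X_2}$ be a stretched exponential REM on $\mathcal S_1$, with $\gamma>1$ and extensive entropy $H[\pi]$. Let $q$ be the distribution over inputs of the maximiser of
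$$\log\pi(s)+\max_tv_{t|s}(x).$$
Here $t$ takes $M=e^{na'}$ values, with $a'>0$, and $a_0\ge a_1$. The $v_{t|s}(x)$ are independent stretched exponentials with exponent $\theta>1$ and scale $\Theta=\delta n^{1-1/\theta}$.

**Corollary 2.** *We have $\mathrm{KL}(q\|\pi)=o(n)$ if and only if*
$$\Theta=(1+o(1))\,\theta\,\big(\log M+H[\pi]\big)^{1-1/\theta}.\tag{9}$$
*Otherwise the total variation distance between $q$ and $\pi$ tends to one.*

*Proof.* By Appendix A, this is a regular network with $L=1$ and $g_1(c)=\delta(a'+c)^{1/\theta}$. Theorem 1 gives $-\frac1n\log q(s^*)\to a_1-c_2$. Also $-\frac1n\log\pi(s^*)\to f_2(a_1)-g_2(c_2)$. Hence
$$\frac1n\log\frac{q(s^*)}{\pi(s^*)}\to[g_2(w_2)-w_2]-[g_2(c_2)-c_2].$$
The left side is bounded whp, so this is also the limit of $\mathrm{KL}(q\|\pi)/n$. The limit is positive unless $c_2=w_2$. When it is positive, $q$ concentrates on a set of exponentially small $\pi$-measure.

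Since $0<w_2<a_1$, condition (6) shows that $c_2=w_2$ if and only if $g_1'(a_1-w_2)=1$. As $H[\pi]=n(a_1-w_2)+o(n)$, this is (9). ∎

The critical value in [2] is (9) without the term $H[\pi]$. It is correct to leading order when $H[\pi]\ll\log M$. When the two are comparable, $q$ and $\pi$ are asymptotically singular at the very point where they were predicted to coincide. The reason is that the winning $v$ is extreme among many pairs $(s,t)$, so it lies outside the Gumbel window of the maximum over $t$ alone.

### 3.4 Exponential tails and broad spectra

In a regular network the clamped energies $-\log q_\ell$ concentrate on the scale $n$, even at criticality (Theorem 1). The case $\gamma=1$ is different. We represent it by $X_j=\Delta_j\eta_j$, with independent standard Gumbel variables $\eta_j(t,s)$. This is (2) with $g_j(c)=\Delta_jc$ (Appendix A).

Let $\rho_k=\Delta_{k+1}/\Delta_k$. Let $\pi_k(s)\propto e^{\rho_k\eta'_k(s)}$ be independent Gumbel REMs on the hidden layers. Let $E_k=-\log\pi_k(s)$, with $s$ drawn from $\pi_k$, independently for each $k$. Put $E_0=\log N_0$ and $\underline E_\ell=\min_{0\le k\le\ell}E_k$.

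**Theorem 3.**

(a) *For all sizes and depths, the $E_k$ can be coupled to the network so that*
$$\mathbb E\exp\big(\pm[\log q_\ell(s_\ell^*)+\underline E_\ell]\big)\le\ell+1.$$
*In particular, $|\mathbb E\hat H_\ell-\mathbb E\underline E_\ell|\le\log(\ell+1)$.*

(b) *For fixed $L$ and $\Delta_j$, dependence reaches layer $\ell$ if and only if $\Delta_1\ge\dots\ge\Delta_{\ell+1}$. In that case, for $0\le y<\min_{0\le k\le\ell}a_k$,*
$$P\{-\log q_\ell(s_\ell^*)>ny\}\to\prod_{1\le k\le\ell:\ \rho_k=1}\Big(1-\frac y{a_k}\Big),$$
*and the limit is zero for $y>\min_{0\le k\le\ell}a_k$.*

(c) *For fixed $L$ and $\Delta_j$, dependence reaches layer $L$ and the network is consistent if and only if $\Delta_1=\dots=\Delta_L=1\ge\Delta_{L+1}$.*

The proof is in Appendix B. Here the picture of [2] holds: each layer must be tuned, and for $L\ge2$ this forces the clamped energies of all hidden layers to spread over a range of order $n$.

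For equal sizes and equal couplings, the energy in the first layer is asymptotically uniform, which is Zipf's law, and $\mathbb E\hat H_\ell/n\to a/(\ell+1)$. This happens at any common value of $\Delta$. So a broad clamped spectrum does not by itself imply consistency.

### 3.5 Normalised layers at arbitrary depth

Now let $p(\mathbf s)=\prod_{j=1}^{L+1}K_j(s_j,s_{j-1})$, where the $K_j$ are independent random stochastic matrices. We assume only that the rows of each $K_j$ are independent and identically distributed, with uniform mean. The entries within a row may have any law and any correlations.

Let $u_j=-\log K_j(s_j,s_{j-1})$ along a path drawn from $p$. Averaged over the disorder, the $u_j$ are independent, and each is the energy of a sample from one row. Define
$$T_k=\sum_{j>k}u_j-\log N_k,\qquad T^*=\max(0,T_0,\dots,T_L),\qquad\Lambda=\log(L+2).$$

**Theorem 4.** *For all sizes and depths, with information quantities computed under $p$,*
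$$\begin{aligned}
\big|\mathbb EH(s_1,\dots,s_L\mid s_0)-\mathbb ET^*\big|&\le\Lambda,\\
\big|\mathbb E\,\mathrm{KL}(p_0\|q_0)-\mathbb E(T^*-T_0)\big|&\le\Lambda,\\
\big|\mathbb EI(s_0;s_L)-\mathbb E(u_{L+1}-T^*)_+\big|&\le2\Lambda.
\end{aligned}$$

The proof is in Appendix C. Suppose $\log L=o(n)$. Since $2T^*-T_0\ge|T_0|$, the posterior entropy and the misfit are both $o(n)$ if and only if
$$\mathbb E|T_0|=o(n)\qquad\text{and}\qquad\mathbb ET^*=o(n).\tag{10}$$
In that case $\mathbb EI(s_0;s_L)=\mathbb EH(s_L)+o(n)$. So criticality is again one balance condition, together with inequalities.

To compare with Theorem 2, take fixed $L$ and let each row be a normalised regular REM with $w_j\le a_{j-1}$. Then $u_j/n\to a_{j-1}-w_j$. The convergence also holds in mean, because $P\{u_j>\log N_{j-1}+y\}\le e^{-y}$. Condition (10) becomes $W_{L+1}=A$ and $W_k\le A_k$. Given these, the information is extensive exactly when $w_{L+1}<a_L$. This is equivalent to the remaining inequalities in (8), since $W_k-A_{k-1}=\sum_{j>k}(a_{j-1}-w_j)$. In this range the two ensembles have the same critical networks.

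## 4 Conclusion

In a deep random energy network, adjacent couplings share the entropy of the layer between them, and this sharing determines the clamped entropies. Dependence on the data propagates as long as each layer gives part of its entropy to the coupling below. This forces the local inverse temperatures to be nondecreasing with depth. Fitting the data requires the first to be at least one, and matching the top layer requires the last to be at most one. Together, the three requirements make every coupling critical.

This turns the claim of [2] into an equivalence, and it shows which parts of that claim need exponential tails. The results concern ensembles and say nothing about training dynamics. Theorems 1 and 2 hold at fixed depth and to exponential order. We do not treat their subextensive corrections or depths that grow with $n$.

## Appendix A. Counting paths

*Proof of Lemma 1.* For $\alpha=0$, take $N_0=1$. By independence,
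$$\mathbb EY_{ik}(b)=\prod_{m=i}^kN_m\prod_{j=i+1}^ke^{-nb_j}.$$
Whp all $\xi_j\le Cn$. Apply Markov's inequality on a finite grid in $[0,C]^{L+1}$, use that $Y_{ik}$ is nonincreasing in $b$, and let the mesh tend to zero. This gives the bound in (a).

A count smaller than one is zero. So every profile satisfies the constraints of $\mathcal P_\alpha$ up to $o(1)$, and by compactness it is within $o(1)$ of $\mathcal P_\alpha$. This gives the upper bound in (c). Summing the bound on $Y_{0,L+1}$ over the cells of the grid gives the upper bounds in (b).

For the lower bounds, take $b\in\mathcal P_\alpha$ and put $b'=(1-\epsilon)b$. Every interval $[i,k]$ with $i<k$ contains a hidden layer, so every $\mathbb EY_{ik}(b')$ is exponentially large.

Let $Y=Y_{0,L+1}(b')$. Classify pairs of paths by the set $J$ of couplings at which they use the same matrix entry. Pairs with $J=\emptyset$ contribute no covariance. The maximal runs $\{i+1,\dots,k\}$ of $J$ involve disjoint sets of layers, so
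$$\frac{\operatorname{Var}Y}{(\mathbb EY)^2}\le\sum_{J\ne\emptyset}\ \prod_{\text{runs of }J}\frac1{\mathbb EY_{ik}(b')}\to0.$$
Thus whp there are at least $\frac12\mathbb EY$ paths with $\sum_jX_j\ge n\sum_jg_j(b'_j)-o(n)$. Optimising over $b$ and letting $\epsilon\to0$ completes (b) and (c). ∎

*Two couplings of the form (2).* Let $\zeta$ be either a standard Gumbel variable, or the maximum of $M$ standard exponentials minus $\log M$. In both cases
$$1-e^{-e^{-z}}\le P\{\zeta>z\}\le\min(1,e^{-z}).$$
Write $\bar F(z)=P\{\zeta>z\}$. Then $\xi=-\log\bar F(\zeta)$ is a standard exponential, and $|\xi-\zeta_+|\le1$. Also $P\{\zeta\le-2\log n\}\le e^{-n^2}$.

So whp $\zeta=\xi+O(\log n)$ for all entries at once. This gives the form (2) for $\Delta_j\eta_j$ and for $\max_tv_{t|s}=\Theta(\log M+\zeta)^{1/\theta}$.

## Appendix B. Proof of Theorem 3

(a) We use a standard property of independent Gumbel variables, as in [12, 13]. The maximum of $z_s+\eta_s$ over $s$ equals $\log\sum_se^{z_s}$ plus a standard Gumbel variable. It is independent of the maximiser, whose law is proportional to $e^{z_s}$.

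Apply this from the top layer downwards. It gives $V_k=\text{const}+\Delta_{k+1}\eta_k'$, with independent Gumbel arrays $\eta'_k$. Given all these arrays, the values $\phi_k(t)$ are independent over $k$ and $t$, with laws $\pi_k$. We may therefore take $E_k=-\log\pi_k(s_k^*(x))$, with $\pi_0=q_0$.

Condition on the $\pi_k$, on $x$ and on its clamped path. The path of a second, independent input first meets this path at layer $k$ with probability at most $e^{-E_k}$. So the conditional mean of $q_\ell(s_\ell^*)$ is at most
$$\sum_{k=0}^\ell e^{-E_k}\le(\ell+1)e^{-\underline E_\ell}.$$
This proves one inequality.

For the other, note that $q_\ell(s_\ell^*)\ge q_k(s_k^*)$ for $k\le\ell$. Given the disorder, $s_k^*$ has law $q_k$, so $\mathbb E[\pi_k(s_k^*)/q_k(s_k^*)]\le1$. Summing over $k$ gives $\mathbb E[e^{-\underline E_\ell}/q_\ell(s_\ell^*)]\le\ell+1$. Jensen's inequality yields the bound on the entropy.

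(b) By Section 3.1 with $g(c)=\rho_kc$, we have $E_k/n\to a_k$ if $\rho_k<1$, and $E_k/n\to0$ if $\rho_k>1$.

For $\rho_k=1$, write $N=N_k$ and
$$Z_u=\sum_se^{\eta'_k(s)}\mathbf 1\{\eta'_k(s)\le u\log N\}.$$
Its mean is $(u+o(1))N\log N$, and its variance is at most $N^{1+u}$. By Chebyshev's inequality, $Z_u/(N\log N)\to u$ for $0<u<1$.

The same estimate at $u=1+\log\log N/\log N$ gives the limit $1$, and for this $u$ whp no term is omitted. So $\eta'_k/\log N$ is asymptotically uniform on $[0,1]$ under $\pi_k$. Since $E_k=\log N-\eta'_k+O(\log\log N)$, the ratio $E_k/n$ is asymptotically uniform on $[0,a_k]$.

Part (b) now follows from (a), the independence of the $E_k$, and the bound $\underline E_\ell\le\log N_0$.

(c) By (b), we may assume $\Delta_1\ge\dots\ge\Delta_{L+1}$. Lemma 2 gives $\Gamma=\sum_{k=1}^L\Delta_ka_k$. By (4), consistency means $\Phi_{a_0}=\Gamma$.

Evaluate $\psi$ at $b=0$ and at $b=(a_0+a_1,a_2,\dots,a_L,0)$, both of which lie in $\mathcal P_{a_0}$. This gives
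$$\Phi_{a_0}\ge A,\qquad\Phi_{a_0}\ge\Gamma+(\Delta_1-1)a_0.$$
So consistency forces $\Delta_1\le1$ and $\sum_{k=1}^L(\Delta_k-1)a_k\ge0$. Hence $\Delta_1=\dots=\Delta_L=1$. Conversely, with these values and $\Delta_{L+1}\le1$, we have $\max\psi=A=\Gamma$. ∎

## Appendix C. Proof of Theorem 4

Let $U_k=u_1+\dots+u_k$ and $m_k=e^{-U_k}/N_k$, for $0\le k\le L+1$. Condition on the sampled path and on the rows $K_j(s_j,\cdot)$ that it uses. The probability of the path depends only on those rows, so all other rows keep their original independent laws. We have
$$p_{j-1}(s_{j-1})=e^{-u_j}p_j(s_j)+\sum_{s\ne s_j}p_j(s)K_j(s,s_{j-1}).$$
The distribution $p_j$ depends only on higher matrices, so the sum has conditional mean at most $1/N_{j-1}$. Iterating, the conditional mean of $p_0(s_0)$ is at most $\sum_km_k$. Hence
$$\mathbb E\big[p_0(s_0)/\max_km_k\big]\le L+2.$$

Conversely, $p_0(s_0)\ge e^{-U_k}p_k(s_k)$ and $\mathbb E[1/(N_kp_k(s_k))]\le1$. Summing over $k$ gives
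$$\mathbb E\big[\max_km_k/p_0(s_0)\big]\le L+2.$$

Now $-\log\max_km_k=U_{L+1}-T^*$. Jensen's inequality, applied to both bounds, gives
$$\big|\mathbb EH(s_0)-\mathbb E(U_{L+1}-T^*)\big|\le\Lambda.\tag{11}$$
The first two claims follow from $\mathbb EH(\mathbf s)=\mathbb EU_{L+1}$ and $\mathrm{KL}(p_0\|q_0)=\log N_0-H(s_0)$.

Given $s_L$, the lower layers form a network of the same kind, with top distribution $K_L(s_L,\cdot)$. The proof of (11) applies to it, even when no hidden layer remains. So $\mathbb EH(s_0|s_L)$ is within $\Lambda$ of the mean of
$$\min\Big\{U_L,\ \min_{k<L}(U_k+\log N_k)\Big\}=\min\{U_L,\ U_{L+1}-T^*\}.$$
Subtracting this from $U_{L+1}-T^*$ leaves $(u_{L+1}-T^*)_+$, which proves the third claim. ∎
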